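\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ra}{\rightarrow}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mt}{\tilde m}
\newcommand{\Mb}{\bar M}

\begin{document}

\begin{center}
{\LARGE\bf Cancellation-free Bounds on $\mu$ to $e$\\[2mm]
in $R$-symmetric Supersymmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive one-loop bounds on $\mu\leftrightarrow e$ slepton mixing in the
$R$-symmetric supersymmetric standard model that interference between diagrams
cannot evade. Under explicit conditions on the squark masses, they hold for
complex $3\times3$ slepton mass matrices and for any Higgsino masses, adjoint
Yukawa couplings, phases and $\tan\beta$. They follow from sum rules in which the
$Z$-penguin drops out and the remainder has a definite sign. Right-handed mixing
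is bounded by $\mu\ra3e$ together with $\mu\ra e$ conversion in one nucleus.
By contrast, $\mu\ra e\gamma$ and conversion can vanish together at maximal
mixing, and at such a point our bound is within 8\% of saturation. Left-handed
mixing is bounded by $\mu\ra3e$ together with conversion in two nuclei. The
second nucleus is necessary: we exhibit a point where $\mu\ra e\gamma$,
$\mu\ra3e$ and coherent conversion in gold all vanish. We close with the
consequences for collider searches.
\end{abstract}

\section{Introduction}

Rare muon transitions give the strongest limits on charged lepton flavor
violation (LFV). The branching ratios are below $1.5\times10^{-13}$ for
$\mu\ra e\gamma$ \cite{meg}, $7\times10^{-13}$ for $\mu\ra e$ conversion in gold
\cite{sindrum2}, and $1.0\times10^{-12}$ for $\mu\ra3e$ \cite{sindrum}. Mu2e,
COMET and Mu3e aim at about $10^{-16}$ for conversion in aluminum and for
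$\mu\ra3e$ \cite{future}.

The minimal $R$-symmetric standard model (MRSSM) \cite{kpw} has Dirac gauginos
and no left-right sfermion mixing, and so tolerates much more flavor violation
than the MSSM. Fok and Kribs \cite{fk} calculated the three muon processes in a
simplified version. They decoupled the wino and the up-type Higgsino, omitted
the adjoint Yukawa couplings $\lambda_{u,d}$ and $\Lambda_{u,d}$, and mixed two
slepton flavors at a fixed mass ratio. They found that conversion excludes
maximal right-handed mixing for sub-TeV masses, and that $\mu\ra3e$ is the
weakest constraint. They recommended pairing conversion with $\mu\ra e\gamma$ to
guard against accidental cancellations.

Kotlarski, St\"ockinger and St\"ockinger-Kim \cite{kss} gave the one-loop
amplitudes for $\mu\ra e\gamma$ and conversion in the full model. They showed
that the adjoint Yukawa couplings matter greatly, and that the two rates are
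often only weakly correlated. Further numerical studies are in
Refs.~\cite{sun3e,sunconv}. The conclusions of these works rest on benchmark
points and scans. They leave open whether null results bound the slepton mixing
at all once the many parameters of the model are free to conspire.

In this paper we answer that question analytically. We never estimate the two
amplitudes that are easily tuned, the dipole and the $Z$-penguin. The first is
controlled by the $\mu\ra3e$ rate, and the second is eliminated between
different channels. Each remaining amplitude is an integral of the slepton
propagator against a weight of fixed sign, and the signs can be aligned. Our main
results are Eq.~(\ref{boundR}) for right-handed mixing and Eq.~(\ref{boundL})
for left-handed mixing. Together with two explicit examples, they show that the
strategy of Ref.~\cite{fk} must change in the full model: $\mu\ra e\gamma$ is
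dispensable, and it cannot replace $\mu\ra3e$.

The loop functions we use are known \cite{hisano,fk,kss}. So is the idea of
separating proton and neutron couplings with several targets
\cite{kko,targets}. Scan-independent statements about which low energy
coefficients a model can produce were obtained for seesaw and leptoquark models
in Ref.~\cite{adl}. To our knowledge, the sum rules, their positivity and the
resulting bounds are new.

Sec.~\ref{model-sec} sets out the model and an exact form of the super GIM
mechanism. In Sec.~\ref{exp-sec} we collect the amplitudes, derive the bounds,
and construct the blind spots. Collider implications are in
Sec.~\ref{lhc-sec}, and Sec.~\ref{disc-sec} is a discussion.

\section{A General R-symmetric Model}
\label{model-sec}

Our assumptions are as follows.
\begin{itemize}
\item[1.] We work at one loop and at leading order in external momenta. Light
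fermion Yukawa couplings are dropped, apart from one power of the muon Yukawa
coupling in the dipole. Only coherent conversion is included. This is the
accuracy of Ref.~\cite{fk}.
\item[2.] The $4\times4$ neutralino mass matrix $\cM$ and the $2\times2$
chargino mass matrix $\cM_c$, given in the Appendix, are nonsingular. Their
parameters are otherwise arbitrary and may be complex. The bounds involve no
expansion in $M_Z$.
\item[3.] The sfermion mass matrices are positive Hermitian $3\times3$ matrices.
Left-handed and right-handed mixing may be present at the same time. Conditions
on the squark masses are stated with each bound.
\item[4.] We write $s=\sin\theta_w$ and $c=\cos\theta_w$, and use $s^2=0.231$
and $\alpha=1/137$.
\end{itemize}

With $t$ the squared Euclidean loop momentum, define the matrices
\begin{equation}
G(t)=(t+\cM\cM^\dagger)^{-1},\qquad z(t)=1-tG(t),
\end{equation}
and similarly $G_c$ and $z_c$ for the charginos. For a neutralino of mass $M$,
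the eigenvalue of $z$ is $M^2/(t+M^2)$. A chiral fermion $f$ couples to its
superpartner and the neutralinos through the vector
\begin{equation}
n_f=\sqrt2\,(g'Y,\;gT_3,\;0,\;0)^T ,
\end{equation}
where $Y$ and $T_3$ are the charges of $f_L$ or $f_R^c$. We write $n$ for the
vector of the flavor-changing lepton. The fields $e_L$, $\mu_L$ and $d_L$ also
couple to the charginos in $\cM_c$, through $n_c=(g,0)^T$.

Angle brackets denote an average over the neutralinos weighted by their bino
content, $\langle h\rangle=[h(\cM\cM^\dagger)]_{11}$. The first row of $\cM$
gives
\begin{equation}
\Mb^2\equiv\langle M^2\rangle=|M_1|^2+s^2M_Z^2 ,
\end{equation}
whatever the other parameters are. For each sfermion species we define
$r_f(t)=[(t+m_{\tilde f}^2)^{-1}]_{11}$, where the index refers to the first
generation. Jensen's inequality gives
\begin{equation}
G_{11}\ge\frac1{t+\Mb^2},\qquad r_f\ge\frac1{t+(m^2_{\tilde f})_{11}} .
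\label{jensen}
\end{equation}

\subsection{The super GIM mechanism with three flavors}

Flavor-changing amplitudes are matrix elements of functions of the mass matrix
(see, e.g., \cite{dedes}). Ours all take the form $\int_0^\infty dt\,\rho(t)R(t)$,
where $R=[(t+m^2)^{-1}]_{e\mu}$ and $m^2$ is the relevant slepton mass matrix.
By Cramer's rule,
\begin{equation}
R(t)=-\frac{t+m^2_{\tau\tau}}{\det(t+m^2)}
\left[m^2_{e\mu}-\frac{m^2_{e\tau}m^2_{\tau\mu}}{t+m^2_{\tau\tau}}\right].
\label{cramer}
\end{equation}
As $t$ varies, the bracket moves along a line segment in the complex plane. The
distance from this segment to the origin is
\begin{equation}
\Delta=\min_{0\le\xi\le1}
\left|m^2_{e\mu}-\xi\,\frac{m^2_{e\tau}m^2_{\tau\mu}}{m^2_{\tau\tau}}\right| ,
\label{Delta}
\end{equation}
and this is the quantity we shall bound. Let $m_1^2\le m_2^2$ and $\theta$ be
the eigenvalues and mixing angle of the $e\mu$ block of $m^2$. If either
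$m^2_{e\tau}$ or $m^2_{\tau\mu}$ vanishes, then
\begin{equation}
\Delta=|m^2_{e\mu}|=\tfrac12(m_2^2-m_1^2)\sin2\theta .
\end{equation}

The determinant in Eq.~(\ref{cramer}) is $(t+m_1^2)(t+m_2^2)$ times a Schur
complement, which is positive and at most $t+m^2_{\tau\tau}$. The fraction in
front of the bracket is therefore at least
\begin{equation}
\phi(t)=\frac1{(t+m_1^2)(t+m_2^2)} .
\end{equation}
An average of points of a segment, taken with positive weights, lies on the
segment. Hence
\begin{equation}
\left|\int_0^\infty dt\,\rho R\,\right|\;\ge\;\Delta\int_0^\infty dt\,\rho\,\phi
\qquad\mbox{whenever }\rho(t)\ge0 .
\label{gim}
\end{equation}

The sneutrino mass matrix has the same off-diagonal entries as that of the
left-handed charged sleptons. So Eq.~(\ref{gim}) extends to a sum of a charged
slepton integral and a sneutrino integral, each with its own $\phi$, if the
smaller of the two $m^2_{\tau\tau}$ is used in $\Delta$. We write $R_\nu$ for
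the sneutrino version of $R$, and $\Delta_L$, $\Delta_R$ for the two sectors.

\section{Experimental constraints}
\label{exp-sec}

Slepton mixing of chirality $X=L,R$ generates a dipole amplitude $A_2$,
normalized as in Ref.~\cite{hisano}, and the contact interactions
\begin{equation}
\mathcal L_{eff}=e^2\,\bar e\gamma^\alpha P_X\mu\sum_fC_f\,\bar f\gamma_\alpha f+h.c.
\end{equation}
Here $f$ runs over $e_{L,R}$, $u_{L,R}$ and $d_{L,R}$, and
\begin{equation}
C_f=-Q_f\,A+(T_{3f}-Q_fs^2)\,F-\sigma_f\,b_f .
\label{Cf}
\end{equation}
The three terms are the charge radius, the $Z$-penguin and the box. The sign
$\sigma_f$ is $+1$ if $f$ has chirality $X$, and $-1$ otherwise. The two values
of $X$ do not interfere, and we suppress this label on the amplitudes.

\subsection{$\mu\ra e\gamma$}

The radiative decay measures only the dipole,
\begin{equation}
BR(\mu\ra e\gamma)=\frac{48\pi^3\alpha}{G_F^2}\sum_X|A_2|^2 .
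\end{equation}
The amplitude $A_2$ has terms linear in $\lambda_d$ and $\Lambda_d$ \cite{kss},
so it has no definite sign. In deriving the bounds we treat it as an arbitrary
complex number.

\subsection{$\mu\ra e$ conversion in a nucleus}

In terms of the overlap integrals $D$, $V^{(p)}$ and $V^{(n)}$ of
Ref.~\cite{kko}, the branching ratio in a nucleus $N$ is \cite{hisano,kko}
\begin{equation}
BR_N=\frac{4e^4m_\mu^5\,(V^{(p)})^2}{\Gamma_{\rm capt}}\,E_N^2,\qquad
E_N^2=\sum_X|C(\nu)-d\,A_2|^2 ,
\label{conv}
\end{equation}
where $\nu=V^{(n)}/V^{(p)}$ and $d=D/(8eV^{(p)})$. With $w_u=1+\nu/2$ and
$w_d=\nu+1/2$, the vector amplitude is
\begin{equation}
C(\nu)=-\sum_{q=u,d}w_q\,(C_{q_L}+C_{q_R})
=A+\kappa F+\sum_{q=u,d}w_q\,(\sigma_{q_L}b_{q_L}+\sigma_{q_R}b_{q_R}),
\label{Cnu}
\end{equation}
where $\kappa=s^2+(\nu-1)/4$. The nuclear inputs are listed in
Table~\ref{nuc-table}. We now take the three contributions in turn.

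\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$N$&$D$&$V^{(p)}$&$V^{(n)}$&$\Gamma_{\rm capt}$ (GeV)&$\nu$&$d$&$E_N$ (GeV$^{-2}$)\\
\hline
Al&0.0357&0.0159&0.0169&$4.64\times10^{-19}$&1.063&0.927&$6.44\times10^{-13}$\\
Au&0.167&0.0859&0.108&$8.60\times10^{-18}$&1.257&0.803&$5.13\times10^{-13}$\\
\hline
\end{tabular}
\end{center}
\caption{Nuclear inputs, using method 2 of Ref.~\cite{kko}. The last column is
the amplitude that corresponds to $BR_N=10^{-16}$.}
\label{nuc-table}
\end{table}

\subsubsection{Charge radius}

The neutralino and chargino loop functions are Eqs.~(3.22a) and (3.22d) of
Ref.~\cite{kss}. For a scalar of mass $m$ and a fermion of mass $M$, direct
integration shows that
\begin{equation}
\frac{F_0^n}{m^2}=6\int_0^1\frac{z^3\,dz}{zm^2+(1-z)M^2},\qquad
-\frac{F_0^c}{m^2}=6\int_0^1\frac{(1-z)^2(2+z)\,dz}{zm^2+(1-z)M^2}.
\end{equation}
Each enters $A$ multiplied by the product of couplings and by $1/576\pi^2$. The
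substitution $z=M^2/(t+M^2)$ gives, for any polynomial $P$,
\begin{equation}
\int_0^1\frac{P(z)\,dz}{zm^2+(1-z)M^2}=\int_0^\infty\frac{P(z)\,dt}{(t+m^2)(t+M^2)} .
\label{subst}
\end{equation}
Summing over mass eigenstates, we obtain
\begin{equation}
A=\frac1{96\pi^2}\int_0^\infty dt\,
\Big[R\;n^Tz^3G\,n+R_\nu\;n_c^T(1-z_c)^2(2+z_c)G_c\,n_c\Big].
\label{A}
\end{equation}
The second term is present only for $X=L$. Both weights are nonnegative.

\subsubsection{Z-penguin}

The amplitude $F$, given in the Appendix, contains terms quadratic in the adjoint
Yukawa couplings, and the two Higgsinos contribute with opposite signs. For the
bounds we need only the fact that the same $F$ appears in every $C_f$.

\subsubsection{Box diagram}

The general box amplitudes are given in Sec.~3.1 of Ref.~\cite{hisano}. With
gauge couplings at all four vertices there are two kinds of term. One takes the
loop momentum from both fermion propagators, and the other takes the mass from
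both. They compete in the MSSM. In the MRSSM the second kind is absent, since
$R$-symmetry forbids a propagator that joins a gaugino to a gaugino.

For two left-handed Weyl fermions, the remaining term is $J_4/4$ times the four
couplings times the product of the two currents, where
\begin{equation}
J_4=-\frac1{16\pi^2}\int_0^\infty
\frac{t^2\,dt}{(t+M_i^2)(t+M_j^2)(t+m_{\tilde l}^2)(t+m_{\tilde f}^2)} .
\end{equation}
The current of $f_R^c$ is minus the current of $f_R$, which accounts for
$\sigma_f$ in Eq.~(\ref{Cf}). Summing over mass eigenstates gives
\begin{equation}
b_f=\frac1{64\pi^2e^2}\int_0^\infty dt\;t^2
\Big[R\;r_f\,|n^TG\,n_f|^2+R_\nu\;r_{f'}\,|n_c^TG_c\,n_c|^2\Big].
\label{box}
\end{equation}
The second term is present only for $X=L$ and $f=e_L,d_L$, with $f'$ the isospin
partner of $f$. Again the weights are nonnegative. Sfermions of both chiralities
contribute (see also \cite{sun3e}), while Ref.~\cite{fk} kept only
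$\sigma_f=+1$.

\subsection{$\mu\ra3e$}

The three-body rate is a sum of squares; see, e.g., Eq.~(II.8) of
Ref.~\cite{adl}. In our normalization
$BR(\mu\ra3e)=6\pi^2\alpha^2E_{3e}^2/G_F^2$, with
\begin{equation}
E_{3e}^2=\sum_X\left[\frac23|C_{e_X}-2A_2|^2+\frac13|C_{e_{\bar X}}-2A_2|^2
+L\,|A_2|^2\right].
\label{3e}
\end{equation}
Here $\bar X$ is the chirality opposite to $X$, and
$L=\frac{16}3\ln(m_\mu/m_e)-\frac{34}3=17.1$. A branching ratio of $10^{-16}$
corresponds to $E_{3e}=2.08\times10^{-12}$~GeV$^{-2}$. This single rate limits
three amplitudes for each chirality, while the other two processes limit only one
each.

\subsection{Bound on right-handed mixing}

Let $m_Q$ be the mass of the lightest doublet squark with any first generation
content, and let the target have $1\le\nu\le3/2$. We assume either of the
following conditions, each of which fixes a number $f_Q<1$.
\begin{itemize}
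\item[(a)] \emph{Heavy doublet squarks:} $m_Q^2>10\,m_*^2$, where
$m_*^2=\max(\Mb^2,m^2_{ee})$. No other parameter is restricted. In this case
$f_Q=\max(2/9,\;10\,m_*^2/m_Q^2)$.
\item[(b)] \emph{Heavy wino:} $(m^2_{\tilde u_R})_{11}\le2m_Q^2$ and
\begin{equation}
|M_2|\ge\epsilon M_W+4\Mb\left(\epsilon+\frac{M_W}{|M_2|}\right),\qquad
\epsilon^2=\sum_{h=u,d}\left|\frac{\Lambda_hv_h}{2\mu_h}\right|^2 ,
\label{condb}
\end{equation}
where $M_W=gv/2$. The overall squark mass scale is unrestricted. In this case
$f_Q=0$. The model of Ref.~\cite{fk} is of this type.
\end{itemize}
Then the mixing obeys
\begin{equation}
\boxed{\;(1-f_Q)\,\Delta_R\;\frac{g'^2}{16\pi^2}
\left[\frac\eta3\,I_A+\frac1{2c^2}\,I_B\right]\;\le\;E_N+\gamma\,E_{3e}\;}
\label{boundR}
\end{equation}
where
\begin{equation}
\eta=\frac{\nu}{2-4s^2},\qquad
\gamma^2=3\Big(\eta-\frac12\Big)^2+\frac38+\frac{(d+2\eta-2)^2}{L},
\end{equation}
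and
\begin{equation}
I_A=\int_0^1\frac{z^4\,dz}{[zm_1^2+(1-z)\Mb^2][zm_2^2+(1-z)\Mb^2]},\qquad
I_B=\int_0^\infty\frac{t^2\,\phi(t)\,dt}{(t+\Mb^2)^2(t+m^2_{ee})} .
\label{IAB}
\end{equation}
Apart from $f_Q$, the only model parameters on the left side of
Eq.~(\ref{boundR}) are $|M_1|$ and the right-handed slepton mass matrix. The
derivation has three steps.

\subsubsection{The sum rule}

Consider the combination
\begin{equation}
S_R=C(\nu)+\Big(\eta-\frac12\Big)C_{e_L}-\frac12\,C_{e_R}.
\end{equation}
In terms of the quantities that appear in the rates, it is
\begin{equation}
S_R=[C(\nu)-dA_2]+\Big(\eta-\frac12\Big)[C_{e_L}-2A_2]-\frac12[C_{e_R}-2A_2]
+(d+2\eta-2)A_2 .
\end{equation}
We apply the Cauchy--Schwarz inequality to the last three terms, with the weights
of Eq.~(\ref{3e}). This gives
\begin{equation}
|S_R|\le E_N+\gamma E_{3e}.
\label{upper}
\end{equation}

The coefficient of $F$ in $S_R$ is
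$\kappa-(\eta-\frac12)(\frac12-s^2)-\frac12s^2=0$. Therefore
\begin{equation}
S_R=\eta A+\frac12\,b_{e_R}+\Big(\eta-\frac12\Big)b_{e_L}
+\sum_qw_q\,(b_{q_R}-b_{q_L}).
\label{sumR}
\end{equation}
Since $\eta\ge0.929$, only the doublet squark boxes have negative coefficients.

\subsubsection{Positivity}

Write $S_R=(g'^2/16\pi^2)\int dt\,\rho R$, and set $x=tG_{11}$ and
$y=(c/s)\,tG_{12}$. From Eqs.~(\ref{A}) and (\ref{box}),
\begin{align}
\rho=\frac\eta3\left\langle\frac{z^4}{M^2}\right\rangle+\frac1{c^2}\bigg[&
\frac{x^2}2\,r_{e_R}+\frac{2\eta-1}8\,|x+y|^2\,r_{e_L}
+\frac{x^2}9\,(4w_ur_{u_R}+w_dr_{d_R})\nonumber\\
&-\frac{w_u}4\Big|\frac x3+y\Big|^2r_{u_L}-\frac{w_d}4\Big|\frac x3-y\Big|^2r_{d_L}\bigg].
\end{align}
We have $w_u\le w_d\le2$ and $r_{u_L},r_{d_L}\le1/(t+m_Q^2)$. Using also
Eq.~(\ref{jensen}) and the parallelogram law, we find
\begin{equation}
\rho\ge\rho_0+\frac{4w_u}{9c^2}\,x^2r_{u_R}-\rho_- ,
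\label{split}
\end{equation}
where
\begin{equation}
\rho_0=\frac\eta3\left\langle\frac{z^4}{M^2}\right\rangle+\frac{x^2}{2c^2(t+m^2_{ee})},
\qquad
\rho_-=\frac{w_d}{2c^2}\;\frac{x^2/9+|y|^2}{t+m_Q^2}.
\end{equation}
We now show that $\rho\ge(1-f_Q)\rho_0$ for every $t>0$.

In case (a), choose units with $m_*=1$. Note that $\langle z\rangle=1-x$. Let
$U=\langle z^2\rangle$, and let $W=U-(1-x)^2$ be the variance of $z$. Because
$|G_{12}|^2\le(G^2)_{11}-G_{11}^2=W/t^2$, the bino--wino mixing obeys
\begin{equation}
|y|^2\le\frac{c^2}{s^2}\,W .
\end{equation}
Since $z^2\le z$, we have $W\le x(1-x)$. This has two consequences. First,
$xU=xW+x(1-x)^2\ge W$. Second, Eq.~(\ref{jensen}) gives $1-x\le x/t$, and so
$W\le x^2/t$. Also,
$U^2\le\langle z^4/M^2\rangle\langle M^2\rangle\le\langle z^4/M^2\rangle$ by the
Cauchy--Schwarz inequality. It follows that
\begin{align}
t\le3:&\qquad\rho_0\ge\frac\eta3U^2+\frac{x^2}{8c^2}
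\ge\sqrt{\frac{\eta}{6c^2}}\;xU\ge0.448\,W,\\
t\ge3:&\qquad\rho_0\ge\frac{x^2}{2c^2(1+t)}\ge\frac3{8c^2}\,\frac{x^2}t\ge0.448\,W .
\end{align}
Finally $x^2/c^2\le2(1+t)\rho_0$, so that
\begin{equation}
\frac{\rho_-}{\rho_0}\le\frac1{t+m_Q^2}\left[\frac29(1+t)+\frac1{0.448\,s^2}\right]
\le\frac{2t/9+10}{t+m_Q^2}\le f_Q .
\end{equation}

In case (b), we show in the Appendix that Eq.~(\ref{condb}) implies
$|G_{12}|\le G_{11}/4$. Hence $|y|\le x/2$. The condition on the squarks gives
$r_{u_R}\ge1/[2(t+m_Q^2)]$. The last two terms of Eq.~(\ref{split}) then sum to
at least
\begin{equation}
\frac{(16w_u-13w_d)\,x^2}{72c^2(t+m_Q^2)},
\end{equation}
which is positive for $\nu<1.9$. Thus $\rho\ge\rho_0$.

\subsubsection{Removing the neutralino spectrum}

Eq.~(\ref{gim}) now gives
\begin{equation}
|S_R|\ge(1-f_Q)\,\Delta_R\,\frac{g'^2}{16\pi^2}\int_0^\infty dt\,\rho_0\,\phi .
\end{equation}
By Eq.~(\ref{jensen}), the second term of $\rho_0$ contributes at least
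$I_B/2c^2$ to the integral. In the first term, a neutralino of mass $M$
contributes
\begin{equation}
\int_0^\infty dt\,\frac{z^4}{M^2}\,\phi
=\int_0^1\frac{z^4\,dz}{[zm_1^2+(1-z)M^2][zm_2^2+(1-z)M^2]} .
\label{convex}
\end{equation}
The right side is convex in $M^2$, so its average is at least its value $I_A$ at
$M^2=\Mb^2$. Combined with Eq.~(\ref{upper}), this establishes
Eq.~(\ref{boundR}).

\subsection{Bound on left-handed mixing}

For left-handed mixing we use two targets, with $\nu_2>\nu_1>0$. The only
condition on the spectrum is
\begin{equation}
(m^2_{\tilde e_R})_{11}\le1.8\,m_U^2 ,
\label{condL}
\end{equation}
where $m_U$ is the mass of the lightest right-handed up-type squark with any
first generation content. The bound is
\begin{equation}
\boxed{\;\frac{\Delta_L}{96\pi^2}\left[\frac{g^2+g'^2}2\,I_0+g^2I_+\right]
\le k_1E_{N_1}+k_2E_{N_2}+\gamma'E_{3e}\;}
\label{boundL}
\end{equation}
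where, with $k=8s^2/3$,
\begin{equation}
k_1=k\,\frac{\nu_2+\frac12}{\nu_2-\nu_1},\quad
k_2=k\,\frac{\nu_1+\frac12}{\nu_2-\nu_1},\quad
\gamma'^2=3(1-k)^2+\frac{(2-2k+k_1d_1-k_2d_2)^2}L .
\end{equation}
The integral $I_0$ is $I_A$ evaluated with the left-handed slepton masses and
$\Mb\ra\Mb_0$. The integral $I_+$ is $I_A$ evaluated with the sneutrino masses,
$\Mb\ra\Mb_+$, and the numerator $z^4$ replaced by $z(1-z)^2(2+z)$. The two mean
masses are
\begin{align}
\Mb_0^2&=\frac{n^T\cM\cM^\dagger n}{n^Tn}=s^2|M_1|^2+c^2|M_2|^2+(c^2-s^2)^2M_Z^2,\\
\Mb_+^2&=(\cM_c\cM_c^\dagger)_{11}=|M_2|^2+2M_W^2\cos^2\beta .
\end{align}

To derive the bound, note that $C(\nu)$ is an affine function of $\nu$. Thus
$k_1C(\nu_1)-k_2C(\nu_2)=k\,C(-\frac12)$. At $\nu=-\frac12$ we have $w_d=0$,
$w_u=\frac34$ and $\kappa=s^2-\frac38$. The $Z$-penguin therefore cancels in
\begin{align}
S_L&\equiv(1-k)\,C_{e_R}+k_1C(\nu_1)-k_2C(\nu_2)\nonumber\\
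&=A+2s^2\,b_{u_L}+\big[(1-k)\,b_{e_R}-2s^2\,b_{u_R}\big].
\label{sumL}
\end{align}
The vectors $n_{u_R}$ and $n_{e_R}$ are parallel, with ratio $-2/3$. The weight
of the bracket is then a nonnegative multiple of
$(1-k)r_{e_R}-\frac k3r_{u_R}$. Eq.~(\ref{condL}) gives
$r_{u_R}\le1.8\,r_{e_R}$, while $3(1-k)/k=1.87$, so this weight is nonnegative.

We may thus apply Eq.~(\ref{gim}) and keep only the weights in Eq.~(\ref{A}). The
convexity argument of Eq.~(\ref{convex}) applies to each of them, and shows that
$|S_L|$ is at least the left side of Eq.~(\ref{boundL}). The Cauchy--Schwarz
argument that gave Eq.~(\ref{upper}) shows that it is at most the right side.

\subsection{Blind spots}
\label{blind-sec}

We now show that $\mu\ra e\gamma$ can replace neither $\mu\ra3e$ in
Eq.~(\ref{boundR}) nor the second target in Eq.~(\ref{boundL}).

Take real parameters and two-flavor mixing in one chirality sector, with
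$m^2_{ee}=m^2_{\mu\mu}=\mt^2$ and $m^2_{e\mu}=\delta\,\mt^2$. The mixing angle is
then maximal. Every gaugino and Higgsino that is not decoupled is given mass
$\mt$. We first work at leading order in $v/\mt$, and quote amplitudes in units
of $-\delta/(16\pi^2\mt^2)$. The integrals that occur are
\begin{equation}
K_i=\int_0^\infty\frac{t^i\,dt}{(1+t)^4[(1+t)^2-\delta^2]}
=\sum_{n\ge0}\delta^{2n}\,\frac{i!\,(2n+4-i)!}{(2n+5)!} .
\end{equation}
As shown in the Appendix, each Higgsino enters the $Z$-penguin through
\begin{equation}
p(\ell)=\tfrac12(1+\ell)^2K_2+K_3-2\ell K_2+\ell^2K_1 ,
\label{p}
\end{equation}
where $\ell$ is a ratio of adjoint Yukawa couplings to gauge couplings.

\subsubsection{Right-handed mixing}

Decouple the wino, the squarks and the left-handed sleptons, and put
$\ell_h=\sqrt2\lambda_h/g'$. The amplitudes are
\begin{align}
A&=\tfrac13g'^2K_0,&
A_2&=g'^2\,[\,2(K_1-K_2)+(2K_1-K_2)\,\ell_d\,],\nonumber\\
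b_{e_R}&=\frac{g'^2}{c^2}(K_1+K_2),&
F&=\frac{g'^2}{c^2}\,[\,\cos^2\!\beta\;p(\ell_d)-\sin^2\!\beta\;p(\ell_u)\,].
\end{align}
As in Ref.~\cite{fk}, we choose $\tan\beta=3$ and $m_2=1.5\,m_1$, so that
$\delta=5/13$. Then
\[
(K_0,K_1,K_2,K_3)=(0.2239,\;0.05386,\;0.03484,\;0.05110).
\]
The dipole vanishes at $\ell_d=-0.522$. The gold amplitude $A+\kappa F$ then
vanishes when $p(\ell_u)=0.2277$, which has the root $\ell_u=-1.27$. So
$\mu\ra e\gamma$ and conversion in gold both disappear at the modest couplings
\begin{equation}
\lambda_d\simeq-0.13,\qquad\lambda_u\simeq-0.31 .
\end{equation}
Degenerate squarks of finite mass would only add a positive constant to $C(\nu)$,
which a larger $|\lambda_u|$ removes.

At this point $C_{e_L}=0.1426\,g'^2$ and $C_{e_R}=-0.0991\,g'^2$, giving
$E_{3e}=0.1154\,g'^2$. Eq.~(\ref{boundR}) applies with $f_Q=0$, $\eta=1.168$,
$\gamma=1.338$, $\mt^4I_A=K_0$ and $\mt^4I_B=K_2+K_3$. It requires
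$E_{3e}\ge0.1069\,g'^2$. The constant $\gamma$ for gold therefore cannot be
lowered by more than 8\%.

For sleptons at 400 and 600~GeV, these leading order amplitudes give
$BR(\mu\ra3e)=3.9\times10^{-13}$. Maximal right-handed mixing below a TeV thus
passes all three present limits in the full model, and would give a large signal
at Mu3e.

\subsubsection{Left-handed mixing}

Decouple the up-type Higgsino and the right-handed squarks, and let
$\delta\ra0$. Then $(K_0,K_1,K_2,K_3)=(\frac15,\frac1{20},\frac1{30},\frac1{20})$
and $p(\ell)=(2-\ell+2\ell^2)/30$. Define $\tau=s^2/c^2$ and
\begin{equation}
\ell_0=-\frac{\sqrt2g'\lambda_d+g\Lambda_d}{g^2-g'^2},\qquad
\ell_+=-\frac{\Lambda_d}g,\qquad
j(m)=\int_0^\infty\frac{t^2\,dt}{(1+t)^4(t+m^2/\mt^2)} .
\end{equation}
The function $j$ decreases strictly from $1/6$ to $0$, and $j(\mt)=1/12$.
Omitting a common factor $g^2$, the amplitudes are
\begin{align}
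A&=\frac{3+\tau}{60},&
A_2&=\frac{5\tau-7+8(1-\tau)\ell_0-24\ell_+}{240},\nonumber\\
b_{e_L}&=\frac{(1+\tau)^2+4}{192s^2},&
F&=-\frac{\cos^2\beta}{4s^2}\,[(1-\tau)^2p(\ell_0)+4p(\ell_+)],\nonumber\\
b_{e_R}&=\frac{\tau^2}{4s^2}\,j(m_{\tilde e_R}),&
\sum_qw_qb_{q_L}&=\frac{w_u(3+\tau)^2+w_d[(3-\tau)^2+36]}{144s^2}\,j(m_Q).
\end{align}
All three rates vanish if $C_{e_L}=C_{e_R}=C(\nu)=A_2=0$. For gold we solve these
conditions in sequence.
\begin{itemize}
\item[1.] Eliminating $F$ between the first two gives
$(\frac12-s^2)b_{e_R}=s^2b_{e_L}-\frac12A$. This requires
$j(m_{\tilde e_R})=0.081$, or $m_{\tilde e_R}\simeq1.03\,\mt$.
\item[2.] Next, $C_{e_R}=0$ requires $F=-(A+b_{e_R})/s^2=-0.2725$. On the line
$A_2=0$ this is a quadratic equation for $\ell_0$. For $\tan\beta=2$ it has a
simple root at $\ell_0=-3.67$, $\ell_+=-1.09$. The couplings are
$\lambda_d\simeq1.2$ and $\Lambda_d\simeq0.68$.
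\item[3.] Finally, $C(\nu)=0$ reads $2.82\,j(m_Q)=-A-\kappa F=0.0255$. This
requires $j(m_Q)=0.0090$, or $m_Q\simeq5.5\,\mt$.
\end{itemize}
Eq.~(\ref{condL}) holds at this point, so by Eq.~(\ref{boundL}) the conversion
rate in aluminum is not zero.

Neither blind spot is an artifact of the limits taken. In each case the number of
adjusted parameters equals the number of real equations, and each step has a
simple root. The Jacobian is therefore nonsingular. The rescaled amplitudes and
their derivatives in the adjusted parameters are continuous in $v/\mt$, $\delta$
and the inverse heavy masses. By the implicit function theorem, the zeros persist
in the full one-loop amplitudes when $v/\mt$, the inverse heavy masses and (in the
second example) $\delta$ are small but nonzero.

\subsection{Numerical Results}

The bounds simplify if $\mt^2$ denotes any number at least as large as
$m^2_{ee}$, $m^2_{\mu\mu}$ and $\Mb^2$. For left-handed mixing we replace $\Mb^2$
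by $\Mb_0^2$ and $\Mb_+^2$, and include the sneutrino entries. Since
$m_1^2+m_2^2\le2\mt^2$, the arithmetic-geometric mean inequality gives
\begin{equation}
I_A,\;I_0,\;I_+\ge\frac1{5\mt^4},\qquad I_B\ge\frac1{12\mt^4}.
\end{equation}
Let $\cB=(BR/10^{-16})^{1/2}$ for each process. Inserting the values in
Table~\ref{nuc-table} and rounding upward, we obtain
\begin{align}
(1-f_Q)\,\frac{\Delta_R}{\mt^2}&\le\Big(\frac{\mt}{\rm TeV}\Big)^2
(0.0052\,\cB_{\rm Au}+0.028\,\cB_{3e}),\label{numAu}\\
(1-f_Q)\,\frac{\Delta_R}{\mt^2}&\le\Big(\frac{\mt}{\rm TeV}\Big)^2
(0.0072\,\cB_{\rm Al}+0.025\,\cB_{3e}),\label{numAl}\\
\frac{\Delta_L}{\mt^2}&\le\Big(\frac{\mt}{\rm TeV}\Big)^2
(0.026\,\cB_{\rm Al}+0.019\,\cB_{\rm Au}+0.013\,\cB_{3e}).\label{numL}
\end{align}

With the present limits, the right side of Eq.~(\ref{numAu}) is below
$3.3\,(\mt/{\rm TeV})^2$. Consider maximal right-handed mixing with
$m_2=1.5\,m_1$, $\Mb^2\le m^2_{ee}$ and $f_Q=0$. It is then excluded for
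$m_1\lesssim270$~GeV, however the other parameters are tuned. Null results at
$10^{-16}$ for aluminum and $\mu\ra3e$ would bring the right side of
Eq.~(\ref{numAl}) below $0.033\,(\mt/{\rm TeV})^2$. The exclusion would extend to
$m_1\simeq2.7$~TeV.

After such null results, Eq.~(\ref{numL}) would be dominated by the existing gold
limit, which contributes about $1.6\,(\mt/{\rm TeV})^2$. The conversion
coefficients in that equation scale as $1/(\nu_{\rm Au}-\nu_{\rm Al})$, and so are
sensitive to the neutron density. Method 1 of Ref.~\cite{kko} gives a larger
difference and a stronger bound.

\section{Implications for Flavor Violation Signals at Colliders}
\label{lhc-sec}

A collider observation of slepton mixing turns our inequalities into lower limits
on muon rates. Suppose that cascade decays reveal two right-handed sleptons at
400 and 600~GeV, with no stau mixing, and that $\Mb\le700$~GeV. If
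$(1-f_Q)\sin2\theta>0.08$, then Eq.~(\ref{numAl}) requires either $\mu\ra3e$ or
conversion in aluminum to exceed $10^{-16}$. Under condition (a), this test of
the MRSSM needs no knowledge of the Higgsinos, the wino or the adjoint Yukawa
couplings.

The bounds also restrict CP violation in slepton oscillations \cite{achf}. The
term subtracted in Eq.~(\ref{Delta}) becomes real when multiplied by
$m^2_{\mu\tau}m^2_{\tau e}$. The CP-odd invariant therefore obeys
\begin{equation}
\big|{\rm Im}\,(m^2_{e\mu}m^2_{\mu\tau}m^2_{\tau e})\big|
\le\Delta\,|m^2_{e\tau}m^2_{\tau\mu}| .
\end{equation}
A large $m^2_{e\mu}$ can hide behind mixing through the stau, but only if the
three mixings are nearly CP conserving.

\section{Discussion}
\label{disc-sec}

We have shown that muon experiments constrain slepton mixing in the MRSSM
without any assumption that cancellations are absent. The Dirac nature of the
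gauginos fixes the sign of every box diagram. This allows combinations of
amplitudes, Eqs.~(\ref{sumR}) and (\ref{sumL}), that cannot vanish unless
$\Delta$ does.

The two chiralities behave differently. For right-handed sleptons, $\mu\ra3e$ and
one conversion target suffice, so the planned experiments will give a bound that
no tuning can avoid. For left-handed sleptons, all three processes can vanish
together when only one target is used. An improved search on a neutron-rich
nucleus would close this gap.

The results have some limitations. Because they hold at tuned points, the bounds
are much weaker than the limits at generic points. Conditions (a), (b) and
(\ref{condL}) are sufficient, and we have not determined how far they can be
relaxed. Higher order effects such as QED running are not included, and the
nuclear inputs and published limits are taken at face value. The points of
Sec.~\ref{blind-sec} concern the LFV amplitudes only, and have not been fitted to
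Higgs, electroweak or direct search data.

\appendix
\section*{Appendix:~~Gaugino Structure and Penguin Amplitudes}

We follow the conventions of Ref.~\cite{kss}, up to the sign of $\mu_d$ and a
rephasing of $\tilde R_d^+$. The rows of $\cM$ correspond to
$\chi=(\tilde B,\tilde W^0,\tilde R_d^0,\tilde R_u^0)$, and its columns to
$\zeta=(\tilde S,\tilde T^0,\tilde H_d^0,\tilde H_u^0)$. The rows and columns of
$\cM_c$ correspond to $(\tilde W^+,\tilde R_d^+)$ and $(\tilde T^-,\tilde H_d^-)$.
With $v^2=v_u^2+v_d^2$,
\begin{equation}
\cM=\begin{pmatrix}
M_1&0&-\frac{g'v_d}2&\frac{g'v_u}2\\[1mm]
0&M_2&\frac{gv_d}2&-\frac{gv_u}2\\[1mm]
-\frac{\lambda_dv_d}{\sqrt2}&-\frac{\Lambda_dv_d}2&\mu_d&0\\[1mm]
\frac{\lambda_uv_u}{\sqrt2}&-\frac{\Lambda_uv_u}2&0&\mu_u
\end{pmatrix},\qquad
\cM_c=\begin{pmatrix}M_2&\frac{gv_d}{\sqrt2}\\[1mm]
-\frac{\Lambda_dv_d}{\sqrt2}&\mu_d\end{pmatrix}.
\end{equation}
Singlet and triplet vevs only shift the diagonal entries, and the bounds hold with
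the shifted entries. In the examples we neglect the triplet vev. The other two
charginos do not couple to the charged leptons.

For a left-handed Weyl lepton $\psi$, with superpartner $\tilde\psi$ and Dirac
partner $\psi'$, the neutralino interactions are
\begin{equation}
-\chi^T\cM\zeta-\tilde\psi^*\,n^T\chi\,\psi-y_l\,\tilde\psi\,\tilde H_d^0\,\psi'+h.c.,
\qquad y_l=\sqrt2\,m_l/v_d .
\end{equation}
The Yukawa coupling of $\tilde H_d^-$ has the opposite sign.

\paragraph{Bino--wino mixing.}
We show that Eq.~(\ref{condb}) implies $|G_{12}|\le G_{11}/4$. Let
$H=t+\cM\cM^\dagger$, and let $u=Ge_1/G_{11}=(1,u_2,u_R)$, where $e_1$ is the
first unit vector and $u_R$ has two components. From $Hu=e_1/G_{11}$ we get
\begin{equation}
u^\dagger Hu=\frac1{G_{11}}\le t+\Mb^2,\qquad
(u-e_1)^\dagger H(u-e_1)=t+\Mb^2-\frac1{G_{11}}\le\Mb^2 .
\end{equation}
Since $|u|\ge1$, both $\cM^\dagger u$ and $\cM^\dagger(u-e_1)$ have norm at most
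$\Mb$. Let $q$ and $q'$ denote their last two components.

Write $a=(\cM_{23},\cM_{24})^T$, $l=(\cM_{32},\cM_{42})^T$ and
$\mu={\rm diag}(\mu_d,\mu_u)$, so that $|a|=M_W$ and $|\mu^{-1}l|=\epsilon$. Then
$q'=a\,u_2+\mu^\dagger u_R$, and the second row of $Hu=e_1/G_{11}$ becomes
\begin{equation}
(t+|M_2|^2)\,u_2=-M_2\,(\mu^{-1}l)^\dagger(q'-a\,u_2)-a^Tq .
\end{equation}
It follows that
$|u_2|\,(|M_2|-\epsilon M_W)\le\Mb\,(\epsilon+M_W/|M_2|)$. By
Eq.~(\ref{condb}), $|G_{12}|/G_{11}=|u_2|\le1/4$.

\paragraph{$Z$-penguin.}
At zero momentum transfer, the $Z$ coupling to the slepton and the part of the
fermion coupling equal to the gaugino charge cancel against the self-energies.
The remainder is a vector-like insertion of
$T={\rm diag}(0,0,\frac12,-\frac12)$ on the neutralino line. The momentum terms
of the two fermion propagators give $\frac t2GTG$ after angular averaging, and the
mass terms give $G\cM T\cM^\dagger G$. Thus
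\begin{equation}
F=\mp\frac4{e^2v^2}\,\frac1{16\pi^2}\int_0^\infty dt\;tR\;
n^TG\Big[\frac t2\,T+\cM T\cM^\dagger\Big]G\,n ,
\label{F}
\end{equation}
with the upper sign for $X=L$. For $X=L$ one adds the same expression with
$R_\nu$, $G_c$, $\cM_c$, $n_c$ and $T={\rm diag}(0,\frac12)$. In the
two-neutralino model, Eq.~(\ref{F}) reduces to the amplitude $A_Z$ of
Ref.~\cite{fk}.

For the examples, set $\mt=1$. For each Higgsino $h$, define
$a_h=\sum_in_i\cM_{ih}$ and $a_h\ell_h=\sum_i\cM_{hi}n_i$. To first order in $v$,
\begin{equation}
(Gn)_h=-\frac{a_h(1+\ell_h)}{(1+t)^2},\qquad
(\cM^TGn)_h=\frac{a_h(t-\ell_h)}{(1+t)^2}.
\end{equation}
Since $R=-\delta\,\phi$, the integral in Eq.~(\ref{F}) is
$-\delta\sum_hT_ha_h^2\,p(\ell_h)$, with $p$ given by Eq.~(\ref{p}). For $X=R$,
$a_d=-g'^2v_d/\sqrt2$ and $a_u=g'^2v_u/\sqrt2$. For $X=L$, the neutral and charged
down-type Higgsinos have $a_0=-(g^2-g'^2)v_d/(2\sqrt2)$ and $a_+=g^2v_d/\sqrt2$.

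\paragraph{Magnetic dipole.}
The dipole is given by Eqs.~(3.16)--(3.19) of Ref.~\cite{kss}. Divided by $m^2$,
its loop functions $F_1^n$, $F_2^n$, $F_1^c$ and $F_2^c$ have the form
(\ref{subst}), with $P=z^2(1-z)$, $2z(1-z)$, $z(1-z)^2$ and $2(1-z)^2$
respectively. For real parameters this gives
\begin{align}
16\pi^2A_2=&\int_0^\infty dt\,R\;n^T\Big[\frac12z^2(1-z)G\,n
+\frac{\sqrt2}{v_d}\,z(1-z)G\cM e_3\Big]\nonumber\\
&-\int_0^\infty dt\,R_\nu\;n_c^T\Big[\frac12z_c(1-z_c)^2G_c\,n_c
-\frac{\sqrt2}{v_d}\,(1-z_c)^2G_c\cM_ce_2\Big],
\end{align}
where the second line is present only for $X=L$. To first order in $v$, any smooth
function $\Phi$ satisfies
$n^T\Phi(\cM\cM^T)\cM e_h=a_h[\Phi(1)+(1+\ell_h)\Phi'(1)]$. In the units of
Sec.~\ref{blind-sec}, the neutralino and chargino contributions to $A_2$ are then
\begin{align}
&\frac{n^Tn}2K_1+\frac{\sqrt2\,a_h}{v_d}\big[K_1+K_2+(1+\ell_h)(K_2-2K_1)\big],\\
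&-\frac{g^2}2K_2+g^2\big[K_2+K_3-3(1+\ell_+)K_2\big],
\end{align}
where $h$ is the neutral down-type Higgsino. These give the values of $A_2$ used
in the text.

\end{document}
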